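\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{ppn}[lem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\ind}{\mathbf 1}

\begin{document}
\title[Hierarchical Coulomb gas at all temperatures]{Real zeros and charge fluctuations of the hierarchical Coulomb gas at all temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The number of particles of a Coulomb system in a large domain is predicted to have variance proportional to the surface area, to be asymptotically Gaussian, and to obey the large deviation law of Jancovici, Lebowitz and Manificat (JLM). For the hierarchical Coulomb gas at a fixed inverse temperature, Chatterjee and Ganguly--Sarkar established the first prediction up to logarithmic factors. Nishry and Yakir established the third in dimension two, at the level of exponents. We prove all three in every dimension $d\ge2$. We determine the variance up to constants that are uniform in the temperature and in the size of the domain, prove central and local limit theorems with the optimal rate, and obtain the JLM law up to constant factors in the exponent. For generic domains we also identify the leading coefficient of the variance. It is log-periodic in the number of particles, and at fixed temperature in dimension $d\ge3$ it is explicit and not constant. The key step is to show that the gas is strongly Rayleigh, so that the number of points in any Borel set is a sum of independent Bernoulli variables.
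\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
A Coulomb gas consists of $n$ particles in $\R^d$ with joint density proportional to
\[
\exp\Big(-\beta\sum_{i\ne j}w(x_i,x_j)-\beta n\sum_iV(x_i)\Big).
\]
Here $V$ confines the particles, and $w(x,y)$ equals $-\log|x-y|$ if $d=2$ and $|x-y|^{2-d}$ if $d\ge3$. This article concerns the hierarchical version of the model, introduced by Chatterjee \cite{cha} in the spirit of Dyson \cite{dyson}, in which Euclidean distance is replaced by a dyadic one. We first recall the predictions and the earlier results. The lectures \cite{serfaty} give a much broader account.

\subsection{Fluctuation theory}
Let $N(U)$ be the number of particles in a domain $U$ whose size is $R$ times the interparticle distance. For independent points, $\Var N(U)$ has order $R^d$. For Coulomb systems, physicists have made three predictions.
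\begin{enumerate}
\item The variance is proportional to $R^{d-1}$ \cite{my}. In particular the system is hyperuniform.
\item The fluctuations are asymptotically Gaussian \cite{my,lebowitz}.
\item A discrepancy of size $R^\alpha$ has probability $\exp(-R^{\psi(\alpha)+o(1)})$, where
\begin{equation}\label{e:jlm}
\psi(\alpha)=\begin{cases}2\alpha-d+1,&\frac{d-1}2<\alpha\le d-1,\\ 3\alpha-2d+2,&d-1\le\alpha\le d,\\ 2\alpha-d+2,&\alpha\ge d.\end{cases}
\end{equation}
This is the JLM law, formulated for $d=2,3$ in \cite{jlm}.
\end{enumerate}
These predictions concern a fixed temperature on the microscopic scale, which corresponds to $\beta$ of order $n^{-(d-2)/d}$.

\subsubsection{Rigidity for Coulomb type systems}
For the Euclidean gas at general temperature only partial results are available. Lebl\'e \cite{leble} proved hyperuniformity in the plane, and Thoma \cite{thoma} proved overcrowding estimates. For smooth statistics in higher dimensions see \cite{serfaty23,ch}.

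More is known for the hierarchical gas with $\beta$ fixed. For a fixed smooth domain $U$,
\begin{equation}\label{e:old}
c(U,\beta)\,n^{\frac{d-1}d}\le\Var N(U)\le C(U,\beta)\,n^{\frac{d-1}d}\log^pn .
\end{equation}
Chatterjee \cite{cha} proved this with $p=2$ for $d=2$ and with $p=1$ for $d=3$. Ganguly and Sarkar \cite{gs} proved it with $p=13$ for all $d\ge3$. They listed two open problems: to remove the logarithm, and to prove a central limit theorem at scale $n^{(d-1)/(2d)}$. Nishry and Yakir \cite{ny} proved \eqref{e:jlm} for $d=2$, with an error $R^{\pm\varepsilon}$ in the exponent. They pointed out that for $d\ge3$ a fixed $\beta$ is not the temperature regime of \cite{jlm}, and did not treat that case. Indeed, for $d\ge3$ a fixed $\beta$ makes the microscopic temperature tend to zero, and the analysis in \cite{gs} rests on closeness to the ground states.

\subsection{Real zeros and negative dependence}
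For a determinantal process with a Hermitian kernel, $N(U)$ is a sum of independent Bernoulli variables \cite{hkpv}. It is therefore asymptotically Gaussian whenever its variance diverges, as in \cite{cl}. Borcea, Br\"and\'en and Liggett \cite{bbl} identified a wider class with this property, the \emph{strongly Rayleigh} measures. These are defined by the absence of zeros of the generating polynomial in a product of half-planes. Central limit theorems for this class were proved in \cite{glp,ms}. To our knowledge it has not been observed before that the hierarchical gas belongs to it.

\subsection{Our contributions}
We work in all dimensions $d\ge2$ and at all $\beta>0$.
\begin{enumerate}
\item We prove that the gas is strongly Rayleigh.
\item We find the order of $\Var N(U)$ uniformly in $\beta$ and in the scale of $U$, and prove central and local limit theorems. For generic $U$ we find the exact asymptotics of the variance. This answers both questions from \cite{gs}. The second answer has a twist: at scale $n^{(d-1)/(2d)}$ the limits are Gaussian, but their variance depends on the subsequence.
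\item We prove the JLM law up to constant factors in the exponent.
\end{enumerate}

\section{Model definitions and main results}
Let $\cD_j$ be the set of half-open dyadic sub-cubes of $[0,1)^d$ of side $2^{-j}$. For $x\ne y$, let $k$ be the first level at which $x$ and $y$ lie in different cubes, and set
\[
w(x,y)=2^{(d-2)(k-1)}\quad(d\ge3),\qquad w(x,y)=k\quad(d=2).
\]
The hierarchical Coulomb gas is the random vector $(X_1,\dots,X_n)$ of points of $[0,1)^d$ with density proportional to $e^{-\beta H}$, where $H=\sum_{i\ne j}w(x_i,x_j)$. For $d\ge3$ this is the normalization of \cite{gs}. Those of \cite{cha,ny} differ from ours by a constant factor in $\beta$.

\subsection{Notations}
We write $|A|$ for Lebesgue measure, $X(f)=\sum_if(X_i)$ and $N(A)=X(\ind_A)$. The standard normal distribution function is $\Phi$, and $\{x\}$ is the fractional part of $x$. Put
\[
q=2^d,\qquad a=2^{d-2},\qquad \varphi(x)=\{x\}(1-\{x\}),
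\]
\[
\Gamma=\beta n^{\frac{d-2}d},\qquad \ell_*=\max\{1,\Gamma^{-1/2}\}.
\]
Thus $\Gamma$ is the microscopic inverse temperature, and $\ell_*$ is the screening length in units of the interparticle distance.

A \emph{smooth domain} is a nonempty bounded open set which, near each boundary point and after a rotation, is the region below the graph of a $C^1$ function. We fix a smooth domain $U_0$ and consider all of its copies $U=x+rU_0$ contained in $[0,1)^d$. We write
\[
R=rn^{1/d},\qquad Y=N(U)-n|U|,\qquad\sigma^2=\Var N(U).
\]
By symmetry $\E Y=0$. Unless stated otherwise, the constants $c,C>0$ and those implicit in $\asymp$ depend only on $d$ and $U_0$. \emph{They do not depend on $n$, $\beta$, $x$ or $r$.}

\subsection{Statements of the theorems}
\begin{maintheorem}[Hyperuniformity and Gaussian fluctuations]\label{t:main}
For all $d\ge2$, $n\ge1$, $\beta>0$ and $U=x+rU_0\subset[0,1)^d$,
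\begin{equation}\label{e:var}
\sigma^2\asymp R^{d-1}\min\{R,\ell_*\}.
\end{equation}
Moreover, with a universal constant $C$,
\begin{equation}\label{e:clt}
\sup_{t\in\R}|\P(Y\le\sigma t)-\Phi(t)|\le\frac C\sigma,\qquad
\sup_{k\in\Z}\Big|\sigma\,\P(N(U)=k)-\Phi'\Big(\frac{k-n|U|}\sigma\Big)\Big|\le\frac C\sigma .
\end{equation}
\end{maintheorem}

For a fixed domain $U$, the estimate \eqref{e:var} reads
\[
\Var N(U)\asymp\begin{cases}n^{\frac{d-1}d},&\beta\ge n^{-\frac{d-2}d},\\ \sqrt{n/\beta},&n^{-1}\le\beta\le n^{-\frac{d-2}d},\\ n,&\beta\le n^{-1}.\end{cases}
\]
So \eqref{e:old} holds with $p=0$, the surface law persists up to the temperature of \cite{jlm}, and the variance is $o(n)$ exactly when $\beta n\to\infty$. The rate in the first bound of \eqref{e:clt} is optimal because $N(U)$ is an integer.

We next identify the leading coefficient. Let $\nu$ be the outer unit normal of $\partial U$, and let $\xi,\xi'$ be independent uniform points of $[0,1]^d$. Define
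\[
\kappa(U)=\frac12\int_{\partial U}\E|\nu(z)\cdot(\xi-\xi')|\,dS(z),\qquad
\Psi_\infty(x)=\frac{2q-1}{2q-2}\sum_{y\in xq^{\Z}}y^{-\frac{d-1}d}\varphi(y).
\]
Call $U$ \emph{generic} if, for every $k\in\Z^d\setminus\{0\}$, the set where $\nu$ is parallel to $k$ has surface measure zero. This holds if $U$ is strictly convex or $\partial U$ is real analytic.

\begin{maintheorem}[Exact variance asymptotics]\label{t:exact}
There is a function $\Psi:(0,\infty)^2\to(0,\infty)$, depending only on $d$, with
\[
\Psi(qx,\Gamma)=\Psi(x,\Gamma),\qquad 0\le\Psi(x,\Gamma)-\Psi_\infty(x)\le C(d)\,\Gamma^{-1/2},
\]
for which the following holds. Fix a generic smooth domain $U\subset[0,1)^d$ and $\Gamma_0>0$. As $n\to\infty$, uniformly over all $\beta$ with $\Gamma\ge\Gamma_0$,
\[
\Var N(U)=\big(\kappa(U)\Psi(n,\Gamma)+o(1)\big)\,n^{\frac{d-1}d}.
\]
\end{maintheorem}

If $d\ge3$ and $\beta$ is fixed, then $\Gamma\to\infty$ and the coefficient is $\kappa(U)\Psi_\infty(n)$. Summing geometric series gives
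\[
\Psi_\infty(1)=1,\qquad \Psi_\infty(2)=2^{1/d}\,\frac{2q-3}{2q-2}\ne1 .
\]
Hence $Y/n^{(d-1)/(2d)}$ converges to a Gaussian along $n=q^k$, and to a different Gaussian along $n=2q^k$.

\begin{maintheorem}[The JLM law]\label{t:jlm}
There are constants $c_*,C_*>0$ such that the following hold whenever $R\ge\ell_*$. In (i) and (ii) either sign may be chosen.
\begin{enumerate}
\item[(i)] If $\sigma\le t\le\sigma^2/10$, then
\[
-\log\P(\pm Y\ge t)=\frac{t^2}{2\sigma^2}\Big(1+O\Big(\frac\sigma t+\frac t{\sigma^2}\Big)\Big).
\]
\item[(ii)] If $C_*R^{d-1}\ell_*\le t\le c_*R^d$, then $-\log\P(\pm Y\ge t)\asymp\Gamma t^3/R^{2d-2}$.
\item[(iii)] If $C_*R^d\le t\le n/2$, then
\[
-\log\P(Y\ge t)\asymp\begin{cases}\Gamma t^2R^{2-d},&d\ge3,\\ \Gamma t^2\log(t/R^2),&d=2.\end{cases}
\]
\end{enumerate}
\end{maintheorem}

For fixed $\Gamma$ and $t=R^\alpha$ these are the three branches of \eqref{e:jlm}. For fixed $U$, fixed $\beta$ and $d\ge3$ the law has a jump. Between two constant multiples of $t=n^{(d-1)/d}$, the quantity $-\log\P(Y\ge t)$ rises from order $n^{(d-1)/d}$ to order $n^{(2d-3)/d}$.

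Dyadic cubes are far more rigid than smooth domains. The next result replaces the bound $K(\beta)\log^{12}n$ of \cite{gs} by $\frac14+C/\beta$.

\begin{maintheorem}[Rigidity of dyadic cubes]\label{t:dyadic}
For all $n\ge1$, $\beta>0$, $j\ge0$ and $D\in\cD_j$,
\[
\varphi(n|D|)\le\Var N(D)\le\varphi(n|D|)+\frac{C(d)}{\beta\,2^{(d-2)j}} .
\]
\end{maintheorem}

All of these results rest on the following structural fact.

\begin{maintheorem}[The gas is strongly Rayleigh]\label{t:sr}
Let $A_1,\dots,A_k$ be a Borel partition of $[0,1)^d$. For all $n\ge1$ and $\beta>0$, the polynomial
\[
F(z_1,\dots,z_k)=\E\prod_{i=1}^kz_i^{N(A_i)}
\]
does not vanish when $\im z_i>0$ for all $i$. Consequently, for every Borel set $A$, the count $N(A)$ has the law of a sum of independent Bernoulli variables.
\end{maintheorem}

We end with linear statistics, for which \cite{cha,gs} give variance bounds but no limit law.

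\begin{maintheorem}[Linear statistics]\label{t:lin}
There is a universal $C$ such that, for every bounded real Borel function $f$ with $\sigma_f^2:=\Var X(f)>0$,
\[
\sup_{t\in\R}\big|\P\big(X(f)-\E X(f)\le\sigma_ft\big)-\Phi(t)\big|\le C\,\frac{\sup f-\inf f}{\sigma_f}.
\]
If $f\in C^1([0,1]^d)$ is not constant, then $\sigma_f^2\ge c(f)\,n^{(d-2)/d}$ for all $n$ and $\beta$. In particular, for $d\ge3$ such statistics are asymptotically Gaussian along any sequence of temperatures.
\end{maintheorem}

\section{Ideas of the proofs}
As in \cite{cha,gs,ny}, we reveal the counts in dyadic cubes one level at a time. The basic question is how the points of a cube split among its children. The earlier papers answer it by estimating ratios of partition functions, and the errors in those estimates produce the logarithms. We do not estimate any such ratio.

Instead, we note that the grand canonical generating function of a cube is built from those of its children by two operations. One is multiplication. The other is the map
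\[
T_b:\ \sum_mp_mz^m\ \longmapsto\ \sum_me^{-bm(m-1)}p_mz^m .
\]
Recursions of a related kind appear in $p$-adic electrostatics; see \cite{sinclair}. By a classical result of Laguerre, which belongs to the theory of multiplier sequences \cite{ps}, the map $T_b$ keeps zeros inside a sector. This gives Theorem \ref{t:sr}. In the language of negative dependence $T_b$ is a rank rescaling, an operation discussed for strongly Rayleigh measures in \cite[Section 6.2.3]{pemantle}.

Real zeros are then used twice. First, they make the partition functions log-concave in the number of particles. The law of the split is therefore a discrete Gaussian multiplied by symmetric log-concave weights, and a reflection argument controls it at every temperature. Second, they make $\Lambda(\theta)=\log\E e^{\theta Y}$ comparable to $\sigma^2\theta^2$ for bounded $\theta$. It is thus enough to estimate $\Lambda(\theta)$ for large $\theta$, where crude arguments lose only constants.

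For that estimate we follow the picture of \cite{jlm}, which is also used in \cite{nsv,ny}: the excess charge sits in a layer around $\partial U$. Under the tilt $e^{\theta Y}$ the layer has width $\ell_\theta=\max\{1,\sqrt{|\theta|/\Gamma}\}$, and we show that $\Lambda(\theta)\asymp|\theta|R^{d-1}\ell_\theta$ when $\ell_\theta\le R$. This yields both \eqref{e:var} and the middle regime of the JLM law.

Finally, the covariance of the gas is diagonal in the Haar basis, as in Owen's formula for scrambled nets \cite{owen}. Theorem \ref{t:exact} follows by combining this with the equidistribution of $\partial U$ modulo the dyadic grid.

\subsection{Further remarks}
For fixed $\beta$ and $d\ge3$, the logarithm in \eqref{e:old} can also be removed by summing the scale-dependent bounds of \cite[Section 6]{gs} level by level, as is done there for Lipschitz statistics. That argument does not give the uniformity in $\beta$, the limit theorems or the leading coefficient. We do not identify the constants in parts (ii) and (iii) of Theorem \ref{t:jlm}. Our method depends on the tree structure and makes no claim about the Euclidean gas.

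\subsection{Organization of the article}
Section \ref{s:zeros} proves Theorem \ref{t:sr}, and Section \ref{s:dyadic} proves Theorem \ref{t:dyadic}. Theorems \ref{t:main}, \ref{t:exact} and \ref{t:jlm} are proved in Section \ref{s:smooth}, and Theorem \ref{t:lin} in Section \ref{s:lin}.

\section{Locating the zeros of the generating polynomials}\label{s:zeros}
Put $c_0=1$. For $j\ge1$ put $c_j=a^j-a^{j-1}$ if $d\ge3$, and $c_j=1$ if $d=2$. Then $a^j/2\le c_j\le a^j$, and $c_{i+j}=a^jc_i$ for $i\ge1$. The potential $w(x,y)$ is the sum of $c_j$ over the levels $j$ at which $x$ and $y$ share a cube.

For $D\in\cD_j$ and a configuration in $D$, define the internal energy
\[
H_D=\sum_{i>j}c_i\sum_{D'\in\cD_i,\ D'\subset D}N(D')(N(D')-1).
\]
Thus $H=n(n-1)+H_{[0,1)^d}$. If $D_1,\dots,D_q$ are the children of $D$, then
\begin{equation}\label{e:rec}
H_D=\sum_{l=1}^q\Big(c_{j+1}N(D_l)(N(D_l)-1)+H_{D_l}\Big).
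\end{equation}

Let $\cF_j$ be generated by the counts in the cubes of $\cD_j$. The following facts, used throughout \cite{cha}, are immediate from \eqref{e:rec}. Given $\cF_j$, the configurations in the cubes of $\cD_j$ are independent. The one in $D$ has density proportional to $e^{-\beta H_D}$ on $D^{N(D)}$, so after rescaling it is a gas with $N(D)$ points at inverse temperature $\beta a^j$. Since the children of any cube may be permuted, $\E[N(A)\mid\cF_j]=N(D)|A|/|D|$ for Borel $A\subset D$. Finally, set
\[
v_j(m)=\frac1{m!}\int_{D^m}e^{-\beta H_D},\qquad u_j(m)=e^{-\beta c_jm(m-1)}v_j(m).
\]
Then on the set $n_1+\dots+n_q=N(D)$,
\begin{equation}\label{e:split}
\P\big(N(D_l)=n_l\text{ for all }l\mid\cF_j\big)\ \propto\ \prod_{l=1}^qu_{j+1}(n_l).
\end{equation}

\subsection{Proof of Theorem \ref{t:sr}}
A \emph{sector} is a set $K=\{0\}\cup\{z:\alpha\le\arg z\le\alpha'\}$ with $0\le\alpha'-\alpha<\pi$. For $M\ge1$, let $\cP_M(K)$ be the set of polynomials $\prod_{i=1}^M(1+\omega_iz)$ with all $\omega_i\in K\setminus\{0\}$. The next lemma is classical, and we include the proof.

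\begin{lem}\label{l:laguerre}
If $P\in\cP_M(K)$ and $b\ge0$, then $T_bP\in\cP_M(K)$. The coefficients of $1,z,\dots,z^M$ in $P$ are all nonzero.
\end{lem}
\begin{proof}
A polynomial belongs to $\cP_M(K)$ exactly when it has degree $M$, has constant term $1$, and has its zeros in the sector $\{0\}\cup\{-1/\omega:\omega\in K\setminus\{0\}\}$. The map $T_b$ preserves the first two properties. A sector is an intersection of closed half-planes bounded by lines through $0$, and $T_b$ commutes with rotations of $z$. So it suffices to show that $T_b$ preserves the absence of zeros in $\{\im z>0\}$.

Suppose $P$ has zeros $z_1,\dots,z_M\ne0$ with $\im z_i\le0$. Let $Q=P+\tau zP'$, with $\tau$ real and $|\tau|<1/M$. Then $Q(0)=1$ and $\deg Q=M$. For $\im z>0$,
\[
\frac{Q(z)}{zP(z)}=\frac1z+\tau\sum_i\frac1{z-z_i},\qquad
\frac{zQ(z)}{P(z)}=(1+\tau M)z+\tau\sum_i\frac1{z_i^{-1}-z^{-1}} .
\]
If $\tau\ge0$, the first expression has negative imaginary part. If $\tau<0$, the second has positive imaginary part. In both cases $Q(z)\ne0$.

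The map $P\mapsto Q$ multiplies the $m$th coefficient by $1+\tau m$. For large $L$, apply it $L$ times with each of $\tau=\pm\sqrt{b/L}$. This multiplies the $m$th coefficient by $(1-bm^2/L)^L$, which tends to $e^{-bm^2}$. Hurwitz's theorem and the substitution $z\mapsto e^bz$ prove the first claim.

For the second claim, let $1\le m\le M$. The coefficient of $z^m$ in $P$ is a positive multiple of the $(M-m)$th derivative of $\prod_i(z+\omega_i)$ at $0$. By the Gauss--Lucas theorem, the zeros of this derivative lie in the convex set $-(K\setminus\{0\})$, which omits $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sr}]
Fix $z_1,\dots,z_k$ in the open upper half-plane and a sector $K$ containing them. Let $g=\sum_iz_i\ind_{A_i}$. Fix $J$ with $q^J\ge n$, and let $\Omega_J$ be the set of configurations with at most one point in each cube of $\cD_J$. For $D\in\cD_j$ with $j\le J$, define
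\[
P_D(z)=\sum_{m\ge0}\frac{z^m}{m!}\int_{D^m}\ind_{\Omega_J}\,e^{-\beta H_D}\prod_{i=1}^mg(x_i)\,dx .
\]
If $j=J$, then $P_D(z)=1+z\int_Dg$, which lies in $\cP_1(K)$. If $j<J$, then \eqref{e:rec} gives
\[
P_D=\prod_{l=1}^qT_{\beta c_{j+1}}P_{D_l}.
\]
By Lemma \ref{l:laguerre} and induction, $P_D\in\cP_{q^{J-j}}(K)$ for all such $D$.

In particular, the coefficient of $z^n$ in $P_{[0,1)^d}$ is nonzero. This coefficient is a positive multiple of
\[
F_J(z_1,\dots,z_k):=\E\Big[\ind_{\Omega_J}\prod_iz_i^{N(A_i)}\Big].
\]
So $F_J$ has no zeros in $\{\im z>0\}^k$. The points of the gas are almost surely distinct, so $F_J\to F$ coefficientwise as $J\to\infty$. Since $F(1,\dots,1)=1$, Hurwitz's theorem in several variables shows that $F$ has no zeros there either.

Now take the partition $A,A^c$. If $z\notin(-\infty,0]$, some rotation moves both $z$ and $1$ into the upper half-plane. As $F$ is homogeneous, $\E z^{N(A)}=F(z,1)\ne0$. This polynomial therefore has only real nonpositive zeros, and it factors as $\prod_i(1-p_i+p_iz)$ with $p_i\in[0,1]$.
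\end{proof}

\begin{lem}\label{l:lc}
The positive sequences $(v_j(m))_{m\ge0}$ and $(u_j(m))_{m\ge0}$ are log-concave.
\end{lem}
\begin{proof}
Repeat the induction above with $g=1$ and $K=[0,\infty)$. Then $P_D$ has only real zeros, so its coefficients are log-concave by Newton's inequalities. They converge to $v_j(m)$ as $J\to\infty$. The factor $e^{-\beta c_jm(m-1)}$ is log-concave as well.
\end{proof}

\subsection{Sums of Bernoulli variables}
Let $S$ be a finite sum of independent Bernoulli variables with variance $\sigma^2>0$. The bounds \eqref{e:clt} hold for $S$, with $\E S$ in place of $n|U|$ and with a universal constant. These are the Berry--Esseen theorem and Platonov's local limit theorem; see \cite{pitman}. We also need the following standard facts.

\begin{lem}\label{l:bern}
Let $Y=S-\E S$ and $\Lambda(\theta)=\log\E e^{\theta Y}$. Then $\sigma^2\le\E S$ and
\begin{equation}\label{e:bern}
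\tfrac12e^{-|\theta|}\sigma^2\theta^2\le\Lambda(\theta)\le\tfrac12e^{|\theta|}\sigma^2\theta^2\qquad(\theta\in\R).
\end{equation}
Moreover, the conclusion of Theorem \ref{t:jlm}(i) holds for $Y$, with a universal constant.
\end{lem}
\begin{proof}
We have $\sigma^2=\sum p_i(1-p_i)\le\E S$. Also
\[
\Lambda''(\theta)=\sum_i\frac{p_i(1-p_i)e^\theta}{(1-p_i+p_ie^\theta)^2}\in\big[e^{-|\theta|}\sigma^2,\ e^{|\theta|}\sigma^2\big],
\]
which gives \eqref{e:bern}.

Let $\sigma\le t\le\sigma^2/10$. Since $-Y$ is also a centered Bernoulli sum, it is enough to treat $\P(Y\ge t)$. Markov's inequality with $\theta=t/\sigma^2$ gives the upper bound on this probability.

For the lower bound, note that $\Lambda'(1)\ge\sigma^2/2\ge t+4\sigma$. So there is $\theta\in(0,1]$ with $\Lambda'(\theta)=t+4\sigma$. The bounds on $\Lambda''$ give
\[
\theta=\frac t{\sigma^2}\Big(1+O\Big(\frac\sigma t+\frac t{\sigma^2}\Big)\Big),\qquad\Lambda(\theta)=\tfrac12\sigma^2\theta^2(1+O(\theta)).
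\]
Under the law tilted by $e^{\theta Y}$, the variable $Y$ has mean $t+4\sigma$ and variance at most $e\sigma^2$. It therefore lies in $[t,t+8\sigma]$ with probability at least $1/2$. Hence $\P(Y\ge t)\ge\frac12e^{\Lambda(\theta)-\theta(t+8\sigma)}$, which is the required bound.
\end{proof}

\section{Sharp rigidity bounds for dyadic cubes}\label{s:dyadic}
We first study a single split and deduce an exponential moment bound. We then prove Theorem \ref{t:dyadic}. Finally, we show that the variance of a microscopic cube has a limit, which is needed only for Theorem \ref{t:exact}.

\subsection{Key estimates: splitting a cube}
\begin{lem}\label{l:split}
Let $D\in\cD_j$ and $b=\beta c_{j+1}$. Condition on $N(D)=m$, and let $N_1,\dots,N_q$ be the counts in the children of $D$.
\begin{enumerate}
\item[(a)] If $h\in\R^q$ and $\sum_lh_l=0$, then $\log\E e^{\sum_lh_lN_l}\le\sum_l\big(|h_l|+h_l^2/(4b)\big)$.
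\item[(b)] $\Var N_1\le\varphi(m/q)+C(d)/b$.
\item[(c)] The law of $N_1$ is stochastically increasing in $m$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\E_h$ denote expectation under the law tilted by $e^{\sum h_lN_l}$. Condition further on $N_3,\dots,N_q$, which fixes $k=N_1+N_2$. By \eqref{e:split}, the difference $y=N_1-N_2\in k+2\Z$ has weights proportional to
\begin{equation}\label{e:weight}
e^{-b(y-y_0)^2/2}\,G(y),\qquad y_0=\frac{h_1-h_2}{2b},\qquad G(y)=v_{j+1}\Big(\frac{k+y}2\Big)v_{j+1}\Big(\frac{k-y}2\Big),
\end{equation}
where $G(y)=0$ for $|y|>k$. By Lemma \ref{l:lc}, $G$ is a nonincreasing function of $|y|$.

(a) Let $y_1=\lceil|y_0|\rceil$. Reflection about $y_1$ preserves $k+2\Z$. For $s\ge0$, each factor in \eqref{e:weight} is no larger at $y_1+s$ than at $y_1-s$. So the conditional mean of $y$ is at most $y_1$. By symmetry, for all $l,l'$,
\[
|\E_h(N_l-N_{l'})|\le1+\frac{|h_l-h_{l'}|}{2b}.
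\]
Since $\sum h_l=0$, it follows that for $s\in[0,1]$,
\[
\frac d{ds}\log\E e^{s\sum h_lN_l}=\frac1q\sum_{l<l'}(h_l-h_{l'})\,\E_{sh}(N_l-N_{l'})\le\sum_l|h_l|+\frac s{2b}\sum_lh_l^2 .
\]
Integrating over $s$ proves (a).

(b) Take $h=0$. The function $y^2\ind_{|y|\ge2}$ is nondecreasing in $|y|$, while $G$ is nonincreasing in $|y|$. Chebyshev's association inequality bounds the conditional mean of $y^2\ind_{|y|\ge2}$ by
\[
\frac{\sum_{y\in k+2\Z,\ |y|\ge2}y^2e^{-by^2/2}}{\sum_{y\in k+2\Z}e^{-by^2/2}}\le\frac Cb .
\]
Indeed, for $b\le1$ the numerator is $O(b^{-3/2})$ and the denominator is at least $cb^{-1/2}$. For $b\ge1$ the numerator is $O(e^{-2b})$ and the denominator is at least $e^{-b/2}$.

If all the $N_l$ differ by at most one, then $\frac1q\sum_l(N_l-m/q)^2=\varphi(m/q)$. Otherwise this average is at most $\max(N_l-N_{l'})^2$. In either case
\[
\frac1q\sum_l(N_l-m/q)^2\le\varphi(m/q)+\sum_{l<l'}(N_l-N_{l'})^2\ind_{|N_l-N_{l'}|\ge2}.
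\]
Taking expectations and using exchangeability proves (b).

(c) This is an instance of Efron's monotonicity principle \cite{efron}. Let $\tilde u$ be the $(q-1)$-fold convolution of $u_{j+1}$. It is positive and log-concave, and $\P(N_1=x)\propto u_{j+1}(x)\tilde u(m-x)$. The likelihood ratio between $m+1$ and $m$ is proportional to $\tilde u(m+1-x)/\tilde u(m-x)$, which is nondecreasing in $x$.
\end{proof}

Write $f_D$ for the average of $f$ over $D$, and $D^\uparrow$ for the parent of $D$.

\begin{ppn}\label{p:mgf}
If $f$ is real and constant on each cube of $\cD_J$, then
\[
\log\E e^{X(f)-n\int f}\le\sum_{j=1}^J\sum_{D\in\cD_j}\Big(|f_D-f_{D^\uparrow}|+\frac{(f_D-f_{D^\uparrow})^2}{2\beta a^j}\Big).
\]
\end{ppn}
\begin{proof}
We have $X(f)-n\int f=\sum_{j=1}^J\sum_{D\in\cD_j}(f_D-f_{D^\uparrow})N(D)$. Condition successively on $\cF_{J-1},\dots,\cF_0$. At each step use conditional independence, Lemma \ref{l:split}(a) and $c_j\ge a^j/2$.
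\end{proof}

\subsection{Variance bounds: proof of Theorem \ref{t:dyadic}}
From now on, $\lambda_j=nq^{-j}$ and $s_j=\Var N(D)$ for $D\in\cD_j$. With $k_j=\lfloor\lambda_j\rfloor$, set
\[
\Delta_j:=s_j-\varphi(\lambda_j)=\E\big[(N(D)-k_j)(N(D)-k_j-1)\big].
\]
A product of consecutive integers is nonnegative, so $\Delta_j\ge0$. This is the lower bound.

Let $D'$ be a child of $D$. Write $k=k_j$ and $k'=k_{j+1}$, so that $qk'\le k<k+1\le q(k'+1)$. Let $Z$ take values in $\{\lfloor m/q\rfloor,\lceil m/q\rceil\}$ and have mean $m/q$. Its variance is $\varphi(m/q)$, so Lemma \ref{l:split}(b) gives
\[
\E\big[(N(D')-k')(N(D')-k'-1)\mid N(D)=m\big]\le\E[(Z-k')(Z-k'-1)]+\frac C{\beta a^{j+1}} .
\]
We claim that $\E[(Z-k')(Z-k'-1)]\le(m-k)(m-k-1)/q$.

If $qk'\le m\le q(k'+1)$, the left side is zero. Otherwise $m=q(k'+1)+i$ or $m=qk'-i$ for some $i\ge1$. Put $Z'=Z-k'-1$ in the first case and $Z'=k'-Z$ in the second. Then $0\le Z'\le i$ and $\E Z'=i/q$. The left side equals $\E[Z'(Z'+1)]$, and
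\[
\E[Z'(Z'+1)]\le\frac{i(i+1)}q\le\frac{(m-k)(m-k-1)}q .
\]
This proves the claim.

Hence $\Delta_{j+1}\le\Delta_j/q+C/(\beta a^{j+1})$. Since $\Delta_0=0$ and $q=4a$, we obtain
\[
\Delta_j\le\frac C{\beta a^j}\sum_{i\ge0}4^{-i}.
\]
This is the upper bound. \qed

\subsection{The microscopic limit}
For $\lambda,b>0$, let $V_L(\lambda,b)$ be the variance of the count in a cube of $\cD_L$, for the gas with $\lfloor\lambda q^L\rfloor$ points at inverse temperature $ba^{-L}$. Thus $s_j=V_j(\lambda_j,\beta a^j)$.

\begin{lem}\label{l:limit}
As $L\to\infty$, $V_L(\lambda,b)$ converges to a limit $V(\lambda,b)$, uniformly over $b>0$ and over $\lambda$ in bounded sets. Moreover,
\[
\varphi(\lambda)\le V(\lambda,b)\le\min\{\lambda,\ \varphi(\lambda)+C(d)/b\}.
\]
\end{lem}
\begin{proof}
Let $\zeta_m$ be the count in a cube of $\cD_L$ for the gas with $m$ points at inverse temperature $ba^{-L}$. The counts along a chain of nested cubes form a Markov chain. By Lemma \ref{l:split}(c), $\zeta_m$ is therefore stochastically increasing in $m$. Its mean is $mq^{-L}$, so under the monotone coupling $\E|\zeta_m-\zeta_{m'}|=|m-m'|q^{-L}$.

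Let $\zeta=\zeta_{\lfloor\lambda q^L\rfloor}$, and let $\zeta'$ be the count defining $V_{L'}(\lambda,b)$ for some $L'>L$. Then $\zeta'$ has the law of $\zeta_M$, where $M$ is independent of the family $(\zeta_m)$ and is distributed as the count in the ancestor of level $L'-L$. The mean of $M$ is within $1$ of $\lfloor\lambda q^L\rfloor$. Its variance is at most $\lambda q^L$, by Theorem \ref{t:sr}. So there is a coupling with
\[
\E|\zeta-\zeta'|\le q^{-L}\big(\sqrt{\lambda q^L}+1\big).
\]
Both $\zeta$ and $\zeta'$ are Bernoulli sums with mean at most $\lambda$, so their third moments are bounded in terms of $\lambda$. By the Cauchy--Schwarz inequality,
\[
|\E\zeta^2-\E\zeta'^2|\le\big(\E|\zeta-\zeta'|\big)^{1/2}\big(\E(\zeta+\zeta')^3\big)^{1/2}.
\]
Thus $V_L$ is uniformly Cauchy. The bounds on $V$ follow from Theorem \ref{t:dyadic}, Lemma \ref{l:bern} and the continuity of $\varphi$.
\end{proof}

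\section{Fluctuations for sets with smooth boundaries}\label{s:smooth}
Throughout this section $U=x+rU_0\subset[0,1)^d$, so that $r\le C$. We write $p(D)=|D\cap U|/|D|$ and $\Lambda(\theta)=\log\E e^{\theta Y}$.

\subsection{Some useful lemmas}
The first lemma is a uniform version of geometric estimates in \cite{cha}.

\begin{lem}\label{l:geom}
At most $C(1+r2^j)^{d-1}$ cubes of $\cD_j$ meet $\partial U$. There is $\eta=\eta(d)\in(0,\frac12)$ such that, if $2^{-j}\le cr$, then at least $c(r2^j)^{d-1}$ cubes of $\cD_j$ satisfy $\eta\le p(D)\le1-\eta$.
\end{lem}
\begin{proof}
The first claim holds because $\partial U_0$ is covered by finitely many bounded Lipschitz graphs.

For the second, take a point where $x_1+\dots+x_d$ is maximal on $\overline{U_0}$. The outer normal there is proportional to $(1,\dots,1)$. So in a fixed box around this point, $U_0=\{x_d<h(x_1,\dots,x_{d-1})\}$ with $-2\le\partial_ih\le-\frac12$ for all $i<d$. Map this box to the corresponding box for $U$, and rescale so that the cubes of $\cD_j$ have side $1$. The slopes do not change. If $r2^j$ is large, at least $c(r2^j)^{d-1}$ vertical columns of cubes cross the graph well inside the box.

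In such a column, let $\zeta$ be the height of the graph above a uniform point of the base. Then $\zeta$ has density at most $2$, and it ranges over an interval of length at most $2(d-1)$. With $\gamma=1/(2d)$, there is therefore an integer $i$ with $\P(i\le\zeta<i+1)\ge\gamma$. Consequently
\[
\P(i+\gamma/8\le\zeta\le i+1-\gamma/8)\ge\gamma/2 .
\]
The cube at height $i$ has $p(D)\ge\gamma^2/16$ and $1-p(D)\ge\gamma^2/16$. It meets $U$, so it belongs to $\cD_j$.
\end{proof}

\begin{lem}\label{l:crowd}
Let $D\in\cD_j$, and let $A\subset D$ be a Borel set with $|A|>0$. Then
\[
\P(N(A)=m\mid N(D)=m)\ge\Big(\frac{|A|}{|D|}\Big)^m\exp\Big(-\beta m(m-1)\sum_{i>j}a^i\min\Big\{1,\frac{q^{-i}}{|A|}\Big\}\Big).
\]
\end{lem}
\begin{proof}
The probability equals $\int_{A^m}e^{-\beta H_D}\big/\int_{D^m}e^{-\beta H_D}$. The denominator is at most $|D|^m$. Apply Jensen's inequality to the numerator, and note that two independent uniform points of $A$ share a cube of $\cD_i$ with probability at most $\min\{1,q^{-i}/|A|\}$.
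\end{proof}

\subsection{Exponential moments: proof of Theorem \ref{t:main}}
Recall that $\ell_\theta=\max\{1,\sqrt{|\theta|/\Gamma}\}$. In particular $\ell_1=\ell_*$.

\begin{ppn}\label{p:lambda}
There is $\theta_0=\theta_0(d)\ge1$ such that the following hold.
\begin{enumerate}
\item[(a)] If $\ell_\theta\le R$, then $\Lambda(\theta)\le C|\theta|R^{d-1}\ell_\theta$.
\item[(b)] If $|\theta|\ge\theta_0$, then $\Lambda(\theta)\ge c|\theta|R^{d-1}\min\{\ell_\theta,R\}$.
\end{enumerate}
\end{ppn}
\begin{proof}
Given $0<\ell\le R$, let $J\ge0$ be the least integer with $2^{-J}\le\ell n^{-1/d}$. Since $\ell n^{-1/d}\le r\le C$, we have $2^{-J}\asymp\ell n^{-1/d}$ and $r2^J\ge1$.

(a) Take $\ell=\ell_\theta$. If $\theta>0$, let $A$ be the union of the cubes of $\cD_J$ that meet $U$. If $\theta<0$, let $A$ be the union of those contained in $U$. Put $f=\theta\ind_A$. In both cases
\[
\theta Y\le X(f)-n\int f+|\theta|\,n\,|A\triangle U| .
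\]
By Lemma \ref{l:geom}, $|A\triangle U|\le Cr^{d-1}2^{-J}$, and hence $|A|\le Cr^d$.

Let $D\in\cD_j$ with $1\le j\le J$. Then $f_D=f_{D^\uparrow}$ unless $D^\uparrow$ meets $\partial U$. In all cases $|f_D-f_{D^\uparrow}|\le C|\theta|\min\{1,(r2^j)^d\}$. Using Lemma \ref{l:geom} again,
\[
\sum_{D\in\cD_j}|f_D-f_{D^\uparrow}|\le C|\theta|(r2^j)^{d-1},\qquad\sum_{D\in\cD_j}(f_D-f_{D^\uparrow})^2\le C\theta^2(r2^j)^{d-1}.
\]
Proposition \ref{p:mgf} now gives
\begin{align*}
\Lambda(\theta)&\le C|\theta|\Big(nr^{d-1}2^{-J}+(r2^J)^{d-1}+\frac{|\theta|r^{d-1}2^J}\beta\Big)\\
&\le C|\theta|R^{d-1}\Big(\ell+\ell^{1-d}+\frac{|\theta|}{\Gamma\ell}\Big).
\end{align*}
For $\ell=\ell_\theta$, each of the three terms in the last bracket is at most $\ell$.

(b) Take $\ell=\delta\min\{\ell_\theta,R\}$, where $\delta$ is a small constant. For $D\in\cD_J$ define
\[
Y_D=N(U\cap D)-p(D)N(D),\qquad\Lambda_D(m)=\log\E\big[e^{\theta Y_D}\mid N(D)=m\big].
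\]
By Jensen's inequality, $\Lambda_D\ge0$. We have $Y=\E[Y\mid\cF_J]+\sum_DY_D$. Conditional independence and Jensen's inequality give
\begin{equation}\label{e:jensen}
\Lambda(\theta)=\log\E\exp\Big(\theta\,\E[Y\mid\cF_J]+\sum_D\Lambda_D(N(D))\Big)\ge\sum_{D\in\cD_J}\E\Lambda_D(N(D)).
\end{equation}

Suppose $\eta\le p(D)\le1-\eta$. Let $A=D\cap U$ if $\theta>0$, and $A=D\setminus U$ if $\theta<0$. If all $m$ points of $D$ lie in $A$, then $\theta Y_D\ge\eta|\theta|m$. Also $\sum_{i>J}a^iq^{-i}/|A|\le a^J/\eta$. With $\theta_0=2\eta^{-1}\log(1/\eta)$, Lemma \ref{l:crowd} yields
\[
\Lambda_D(m)\ge\tfrac12\eta|\theta|m-\eta^{-1}\beta a^Jm(m-1).
\]
The case $m=1$ of this bound, together with $\Lambda_D\ge0$, also gives $\Lambda_D(m)\ge\frac12\eta|\theta|\big(m-m(m-1)\big)$ for every $m$.

Since $\Var N(D)\le\lambda_J$, we have $\E[N(D)(N(D)-1)]\le\lambda_J^2$. Therefore
\[
\E\Lambda_D(N(D))\ge\tfrac12\eta|\theta|\lambda_J\Big(1-\min\Big\{\frac{2\beta a^J\lambda_J}{\eta^2|\theta|},\ \lambda_J\Big\}\Big).
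\]
Here $\lambda_J\le\ell^d$ and $\beta a^J\lambda_J=\beta n4^{-J}\le\Gamma\ell^2$. If $\ell_\theta=1$, the second entry of the minimum is at most $\delta^d$. Otherwise the first is at most $2\delta^2/\eta^2$. For small $\delta$, the minimum is thus at most $1/2$.

Since $2^{-J}\le\delta r$, Lemma \ref{l:geom} provides at least $c(R/\ell)^{d-1}$ such cubes. As $\lambda_J\ge c\ell^d$, the bound \eqref{e:jensen} gives $\Lambda(\theta)\ge c|\theta|R^{d-1}\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Theorem \ref{t:sr}, $N(U)$ is a Bernoulli sum. If $R\le\ell_*$, then $\sigma^2\le n|U|=|U_0|R^d$. If $R\ge\ell_*$, then \eqref{e:bern} and Proposition \ref{p:lambda}(a) give $\sigma^2\le2e\Lambda(1)\le CR^{d-1}\ell_*$. In the other direction, \eqref{e:bern} and Proposition \ref{p:lambda}(b) give
\[
\sigma^2\ge c\Lambda(\theta_0)\ge cR^{d-1}\min\{\ell_*,R\}.
\]
This proves \eqref{e:var}. The bounds \eqref{e:clt} hold for every Bernoulli sum, as recalled before Lemma \ref{l:bern}.
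\end{proof}

\subsection{Large charge fluctuations: proof of Theorem \ref{t:jlm}}
Part (i) follows from Theorem \ref{t:sr} and Lemma \ref{l:bern}. In the remaining parts we use that $R\ge\ell_*$ implies $R\ge1$ and $\Gamma R^2\ge1$. The constants $C_*$ and $c_*$ are chosen last, large and small respectively.

\begin{proof}[Proof of (ii)]
Let $\ell=t/R^{d-1}$, so that $C_*\ell_*\le\ell\le c_*R$. For a constant $s>0$, put $\theta=\Gamma s^2\ell^2$. If $C_*$ is large and $c_*$ is small in terms of $s$, then $\theta\ge\theta_0$ and $1\le\ell_\theta=s\ell\le R$. Proposition \ref{p:lambda} then gives
\[
c_1s\,\theta t\le\Lambda(\pm\theta)\le C_1s\,\theta t,\qquad\text{where}\quad\theta t=s^2\,\Gamma t^3/R^{2d-2}\ge1 .
\]
Here $c_1,C_1$ do not depend on $s$.

With $s=1/(2C_1)$, Markov's inequality gives $\P(\pm Y\ge t)\le e^{-\theta t/2}$. With $s=2/c_1$ we have $\Lambda(\pm\theta)\ge2\theta t$, so the Paley--Zygmund inequality gives
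\[
\P(\pm Y\ge t)\ge\P\big(e^{\pm\theta Y}\ge\tfrac12e^{\Lambda(\pm\theta)}\big)\ge\tfrac14e^{-\Lambda(\pm2\theta)}\ge e^{-C\theta t}.
\]
In the last step we used the upper bound on $\Lambda$ with $\sqrt2s$ in place of $s$.
\end{proof}

\begin{proof}[Proof of (iii)]
Choose $J$ with $2^{-J}\asymp r$ such that $U$ contains a cube of $\cD_J$. Then $U$ is covered by at most a constant number $C_0$ of cubes of $\cD_J$. We have $\lambda_J\asymp R^d$ and $\beta a^J\asymp\Gamma R^{2-d}$.

For $D\in\cD_J$, let $D=D^0\subset D^1\subset\dots\subset D^J$ be its ancestors. Put $G_L=\sum_{i=0}^La^{-i}$, which is of order $1$ for $d\ge3$ and equals $L+1$ for $d=2$. Whenever $q^L\asymp t/R^d$, the claimed rate is comparable to $\beta a^Jt^2G_L$.

\emph{Upper bound.} If $Y\ge t$, then one of the covering cubes $D$ has $N(D)\ge t':=t/C_0$. Let $L$ be the largest integer with $\lambda_Jq^L\le t'/4$. Then $0\le L<J$. For $\theta>0$ set
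\[
f=\theta\sum_{l=0}^La^{-l}\ind_{D^l}.
\]
Then $n\int f\le\theta t'/3$, and $X(f)\ge\theta G_Lt'$ when $N(D)\ge t'$.

For a cube $B$ of level at most $J$, we have $f_B=f_{B^\uparrow}$ unless $B^\uparrow=D^{i+1}$ for some $0\le i<J$. In that case $B\in\cD_{J-i}$ and
\[
|f_B-f_{B^\uparrow}|\le\theta\sum_{l\le\min\{i,L\}}a^{-l}q^{l-i}\le2\theta a^{-i}4^{-(i-L)_+}.
\]
Proposition \ref{p:mgf} and Markov's inequality give, for a constant $C_2$,
\[
\log\P(N(D)\ge t')\le-G_L\Big(\frac23\theta t'-C_2\theta-\frac{C_2\theta^2}{\beta a^J}\Big).
\]
We may assume that $t'\ge6C_2$. With $\theta=\beta a^Jt'/(4C_2)$, the right side is at most $-c\beta a^Jt^2G_L$. Since $\beta a^Jt^2\ge cC_*^2\Gamma R^{d+2}\ge cC_*^2$, the factor $C_0$ from the union bound can be absorbed.

\emph{Lower bound.} Take $D\in\cD_J$ inside $U$. Let $L$ be the least integer in $[0,J]$ with $\lambda_Jq^L\ge4t$, and let $L=J$ if there is none. Then $2t\le\lambda_Jq^L\le4qt$.

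With probability at least $1/2$, the count $m=N(D^L)$ lies in $[2t,8qt]$. If $L=J$, this holds because $m=n$. Otherwise it follows from Chebyshev's inequality, since the variance is at most the mean. Given such an $m$, Lemma \ref{l:crowd} shows that all $m$ points lie in $D$ with probability at least
\[
q^{-Lm}\exp(-2\beta m^2a^JG_L)\ge\exp\big(-CLt-C\beta a^Jt^2G_L\big).
\]
On this event $Y\ge2t-|U_0|R^d\ge t$. Finally, $Lt\le q^Lt\le Ct^2R^{-d}\le C\Gamma t^2R^{2-d}$, so the term $Lt$ is at most a constant times the claimed rate.
\end{proof}

\subsection{The leading coefficient: proof of Theorem \ref{t:exact}}
Let $f_j$ be the function equal to $f_D$ on each $D\in\cD_j$, and put $e_j(f)=\int(f-f_j)^2$.

\begin{lem}\label{l:haar}
For every bounded real Borel function $f$,
\[
\Var X(f)=\sum_{j\ge0}S_j\big(e_j(f)-e_{j+1}(f)\big),\qquad S_j=\frac{q^{j+2}}{q-1}\big(s_{j+1}-q^{-2}s_j\big)\ge0 .
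\]
\end{lem}
\begin{proof}
The sequence $X(f_j)=\E[X(f)\mid\cF_j]$ is a martingale. It converges to $X(f)$ in $L^2$, because each $X_i$ is uniformly distributed. Its increment from $j$ to $j+1$ is a sum over $D\in\cD_j$ of the conditionally independent terms $\sum_lh_lN(D_l)$, where $h_l=f_{D_l}-f_D$.

Given $\cF_j$, the counts $N(D_l)$ are exchangeable and have a fixed sum. Since $\sum h_l=0$, the conditional variance of the term is
\[
\frac q{q-1}\Var(N(D_1)\mid\cF_j)\sum_lh_l^2 .
\]
It remains to note that $\E\Var(N(D_1)\mid\cF_j)=s_{j+1}-q^{-2}s_j$, and that $\sum_D\sum_lh_l^2=q^{j+1}(e_j(f)-e_{j+1}(f))$.
\end{proof}

\begin{lem}\label{l:equi}
If $U\subset[0,1)^d$ is a generic smooth domain, then $2^je_j(\ind_U)\to\kappa(U)$.
\end{lem}
\begin{proof}
Let $\varepsilon=2^{-j}$. Let $\chi(u,v)$ be the indicator that $u$ and $u+v$ lie in the same unit cell of $\Z^d$. Each $D\in\cD_j$ contributes $\frac1{2|D|}\iint_{D\times D}|\ind_U(x)-\ind_U(y)|\,dx\,dy$ to $e_j(\ind_U)$. Substituting $y=x+\varepsilon v$ gives
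\begin{equation}\label{e:ej}
\frac{e_j(\ind_U)}\varepsilon=\frac12\int_{[-1,1]^d}\int_{\R^d}\chi(x/\varepsilon,v)\,\mu_{\varepsilon,v}(dx)\,dv,
\end{equation}
where $\mu_{\varepsilon,v}(dx)=\varepsilon^{-1}|\ind_U(x+\varepsilon v)-\ind_U(x)|\,dx$.

Fix $v$. Let $\mu'_{\varepsilon,v}$ be the image of the measure $|v\cdot\nu(z)|\,dS(z)\,ds$ on $\partial U\times[0,1]$ under the map $(z,s)\mapsto z-\varepsilon sv$. Its total mass is $m(v)=\int_{\partial U}|v\cdot\nu|\,dS$. By the area formula, its density is
\[
\varepsilon^{-1}\#\{s\in[0,1]:x+\varepsilon sv\in\partial U\}.
\]
Hence $\mu_{\varepsilon,v}\le\mu'_{\varepsilon,v}$. On the other hand, the difference quotients of $\ind_U$ converge as distributions to $-(v\cdot\nu)\,dS$. By lower semicontinuity of total variation, $\liminf\mu_{\varepsilon,v}(\R^d)\ge m(v)$. Thus $\mu'_{\varepsilon,v}-\mu_{\varepsilon,v}\to0$ in total variation.

For $k\in\Z^d\setminus\{0\}$,
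\[
\Big|\int e^{2\pi ik\cdot x/\varepsilon}\,\mu'_{\varepsilon,v}(dx)\Big|\le\Big|\int_{\partial U}e^{2\pi ik\cdot z/\varepsilon}|v\cdot\nu(z)|\,dS(z)\Big| .
\]
Since $U$ is generic, the function $z\mapsto k\cdot z$ has nonzero tangential gradient almost everywhere on $\partial U$. It therefore maps $dS$ to an absolutely continuous measure on $\R$. The right side then tends to zero by the Riemann--Lebesgue lemma.

By Weyl's criterion, the image of $\mu_{\varepsilon,v}$ under $x\mapsto x/\varepsilon\bmod\Z^d$ converges weakly to $m(v)$ times Lebesgue measure. The function $\chi(\cdot,v)$ is the periodic indicator of a box of volume $\prod_i(1-|v_i|)$. So the inner integral in \eqref{e:ej} is at most $m(v)$ and converges to $m(v)\prod_i(1-|v_i|)$. The product is the density of $\xi-\xi'$, and dominated convergence finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:exact}]
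With $V$ from Lemma \ref{l:limit}, define
\begin{equation}\label{e:psi}
\Psi(x,\Gamma)=\frac{2q-1}{2q-2}\sum_{y\in xq^\Z}y^{-\frac{d-1}d}\,V\big(y,\Gamma y^{-\frac{d-2}d}\big).
\end{equation}
Clearly $\Psi(qx,\Gamma)=\Psi(x,\Gamma)$. By Lemma \ref{l:limit},
\[
0\le\Psi(x,\Gamma)-\Psi_\infty(x)\le C\sum_{y\in xq^\Z}\min\{y^{1/d},\ \Gamma^{-1}y^{-1/d}\}\le C\Gamma^{-1/2}.
\]

Write $e_j=e_j(\ind_U)$. We have $s_0=0$ and $q^js_j\le n$, so the series in Lemma \ref{l:haar} may be rearranged. This gives
\begin{equation}\label{e:sum}
\frac{\Var N(U)}{n^{(d-1)/d}}=\sum_{j\ge1}\alpha_j\,\lambda_j^{-\frac{d-1}d}s_j,\qquad\alpha_j=\frac{2^j}{q-1}\big(q(e_{j-1}-e_j)-(e_j-e_{j+1})\big).
\end{equation}
The numbers $\alpha_j$ depend only on $U$. By Lemma \ref{l:equi}, they converge to $\kappa(U)\frac{2q-1}{2q-2}$.

Note that $\beta a^j=\Gamma\lambda_j^{-(d-2)/d}$. By Theorem \ref{t:dyadic} and Lemma \ref{l:limit}, the term with $\lambda_j=y$ in \eqref{e:sum} and the term $y$ in \eqref{e:psi} are both bounded in absolute value by
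\[
C(U)\min\big\{y^{1/d},\ y^{-(d-1)/d}+\Gamma_0^{-1}y^{-1/d}\big\}.
\]
The terms with $y\notin[1/M,M]$ therefore have a total that tends to zero as $M\to\infty$, uniformly in $n$ and in $\Gamma\ge\Gamma_0$.

For fixed $M$, a bounded number of terms remain, and their indices $j$ tend to infinity with $n$. For these terms, Lemma \ref{l:limit} gives
\[
s_j=V_j(\lambda_j,\beta a^j)=V\big(\lambda_j,\Gamma\lambda_j^{-(d-2)/d}\big)+o(1),
\]
uniformly in $\Gamma$. Comparing \eqref{e:sum} with \eqref{e:psi} at $x=n$ completes the proof.
\end{proof}

\section{Fluctuations of linear statistics}\label{s:lin}
We use the following theorem of Michelen and Sahasrabudhe \cite[Theorem 1.4]{ms}. Let $W$ take finitely many values in $\{0,1,2,\dots\}$ and have standard deviation $\sigma_W>0$. If every zero $\zeta$ of $\E z^W$ satisfies $|\arg\zeta|\ge\delta>0$, then
\[
\sup_{t\in\R}|\P(W-\E W\le\sigma_Wt)-\Phi(t)|\le\frac C{\delta\sigma_W},
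\]
with $C$ universal. The passage below from the strong Rayleigh property to a zero-free sector is due to Ghosh, Liggett and Pemantle \cite{glp}.

\begin{proof}[Proof of Theorem \ref{t:lin}]
We may assume that $\inf f=0$ and $\sup f=1$. For an integer $M\ge1$, let $g=\lfloor Mf\rfloor$ and $W=X(g)$. Apply Theorem \ref{t:sr} to the level sets of $g$. Then $\E z^W=F(1,z,\dots,z^M)$.

If $z\ne0$ and $|\arg z|<\pi/M$, some rotation moves all of $1,z,\dots,z^M$ into the upper half-plane. By homogeneity, $\E z^W\ne0$. Subtracting from $W$ the least value in its support removes any zero at the origin. The quoted theorem therefore applies with $\delta=\pi/M$. It bounds the Kolmogorov distance for $W/M$ by $C/\sigma_{W/M}$. As $M\to\infty$, $W/M$ converges uniformly to $X(f)$, and the first claim follows.

For the second claim, suppose $\lambda_j\le1$. Then $s_{j+1}\ge\varphi(\lambda_j/q)\ge\frac{\lambda_j}q(1-\frac1q)$ and $s_j\le\lambda_j$. Hence
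\[
S_j\ge n\,\frac{q-2}{q-1}\ge\frac{2n}3 .
\]
Let $J$ be the least integer with $q^J\ge n$. Lemma \ref{l:haar} gives $\sigma_f^2\ge\frac23ne_J(f)$.

By Taylor's formula, $4^je_j(f)\to\frac1{12}\int|\nabla f|^2>0$. Since $e_j(f)$ is nonincreasing in $j$, it follows that $e_j(f)\ge c(f)4^{-j}$ for all $j$. Finally $4^{-J}\ge\frac14n^{-2/d}$, so $\sigma_f^2\ge c(f)n^{(d-2)/d}$.
\end{proof}

\end{document}
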